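\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}

\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\zar}{Zar}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\cd}{cd}
\newcommand{\cc}{\mathcal}
\newcommand{\bb}{\mathbb}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\gmpn}{\bb G_m^{\wedge n}}
\newcommand{\D}{\wh{\Delta}}

\begin{document}

\title{Linear homotopies and semilocal Milnor K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

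\begin{abstract}
A short proof is given of all four parts of Garkusha's theorem on semilocal Milnor $K$-theory.
The main simplification concerns the comparison with Milnor--Witt $K$-theory, which has rested on the
computation of Milnor--Witt motivic cohomology through the slices of Hermitian $K$-theory. It is deduced here from the
Milnor conjectures and from the path $\langle 1,2t-1\rangle$ joining $0$ to $2$ in the Witt ring.
The weight two computation is carried out over an arbitrary field in one step.
\end{abstract}

\maketitle
\thispagestyle{empty}\pagestyle{plain}
\tableofcontents

\section{Introduction}

The Milnor $K$-group $K_n^M(k)$ of a field is the top cohomology group of the motivic complex $\bb Z(n)$ over $k$.
Garkusha~\cite{G} showed that Milnor $K$-theory also carries information about the lower cohomology groups, once it is
evaluated on the algebraic simplices $\D^\ell_k$ semilocalized at their vertices. He calls the groups
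   $$\wh K^M_{n,q}(k):=H_q(\cc K_n^M(\D^\bullet_k))$$
semilocal Milnor $K$-theory. His main result~\cite[Theorem~3.5]{G} has four parts. These are the vanishing of
$\wh K^M_{n,0}(k)$ and $\wh K^M_{n,1}(k)$ for $n\geq1$, a spectral sequence
   $$E^2_{pq}=H_p(\cc H^{n-1-q}_{\zar}(\tau_{<n}\bb Z(n))(\D^\bullet_k))\Longrightarrow\wh K^M_{n,p+q+2}(k),$$
isomorphisms $H^p_{\zar}(k,\bb Z(2))\cong\wh K^M_{2,3-p}(k)$ for $p\leq1$, and the fact that Milnor--Witt $K$-theory gives the
same groups when $k$ is infinite perfect of characteristic not 2. We give a shorter proof of this result,
under the same hypotheses (Theorem~\ref{main}).

The fourth part has the deepest proof in~\cite{G}. A second spectral sequence is built there from the Milnor--Witt motivic complex
$\wt{\bb Z}(n)$, using results of Bachmann--Fasel~\cite{BF}. The two spectral sequences are then compared by means of
Bachmann's theorem~\cite[Theorem~17]{B1}, which identifies the cohomology of $\wt{\bb Z}(n)$ and $\bb Z(n)$ below degree $n$.
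The proof of that theorem involves the generalized slices of Hermitian $K$-theory, the motivic Steenrod algebra and the Milnor conjectures.

We keep the Milnor conjectures, but never look at $\wt{\bb Z}(n)$ below its top degree. The kernel of
$\cc K_n^{MW}\to\cc K_n^M$ is the power $\cc I^{n+1}$ of the fundamental ideal. By the Milnor conjectures, the homology of
$\cc I^m(\D^\bullet_k)$ is the same for all $m\geq2$. After a reduction to small fields, multiplication by 2 from $\cc I^m$ to $\cc I^{m+1}$
is bijective on any given homology group once $m$ is large. But it is also zero on homology, because the form
$\langle1,2t-1\rangle$ is nondegenerate on the line semilocalized at $0,1$ and joins the hyperbolic plane to $\langle1,1\rangle$.
So the homology vanishes.

For the third part, \cite{G} uses the cancellation theorem and the theory of birational sheaves, and passes from perfect fields to
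finitely generated extensions and then to arbitrary fields. We observe instead that the simplicial groups in question
are constant, by localization on the affine line. For the first two parts only the presentation is new.
We use the double complex, an alternative to the tower of~\cite{G} that is already indicated there. The contraction of its rows is due to
Suslin and Voevodsky~\cite[\S9]{SV}, \cite[\S2]{Su}; we write it out as two simplicial homotopies, without the notion of rational contractibility.

The closest precedent for our treatment of $\cc I^m$ is Bachmann's proof of strict homotopy invariance of these sheaves over Dedekind
schemes~\cite[\S2]{B2}. It also climbs the filtration by powers of $\cc I$ and reduces to finite virtual cohomological dimension.
High powers are handled there by Jacobson's comparison with the real spectrum~\cite{J} and by real \'etale motivic homotopy theory.
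The homotopy $\langle1,2t-1\rangle$ takes the place of that step, and we know of no earlier use of it for this purpose.
The characteristic 2 analogue of Bachmann's theorem has recently been proved by Bertizzolo~\cite{Ber}, using the criterion of~\cite{BF},
which is phrased in terms of $\D^\bullet$.

\section{Preliminaries}

Let $k$ be a field, $\Delta^\ell_k=\spec k[t_0,\ldots,t_\ell]/(t_0+\cdots+t_\ell-1)$, and let $\D^\ell_k$ be the
semilocalization of $\Delta^\ell_k$ at its vertices. For a presheaf $\cc F$ on the category $Sm/k$ of smooth $k$-schemes, $\cc F(\D^\ell_k)$
is the direct limit of the groups $\cc F(U)$ over open sets $U\subset\Delta^\ell_k$ containing all vertices. We regard the simplicial group
$\cc F(\D^\bullet_k)$ as a chain complex in the usual way.

The motivic complex $\bb Z(n)$ has the presheaf of finite correspondences $Cor(-\times\Delta^j_k,\gmpn)$ in cohomological degree $n-j$,
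and $\bb Z/2(n)=\bb Z(n)\otimes\bb Z/2$. For $n\geq1$ the presheaf $Cor(-,\gmpn)$ is a direct summand of $Cor(-,\bb G_m^n)$, and
the projection onto it kills $Cor(-,e)$, where $e=(1,\ldots,1)$ (see~\cite[Lecture~2]{MVW}). As in~\cite{G}, we put
   $$\cc K_n^M:=\cc H^n_{\zar}(\bb Z(n)),\qquad\cc K_n^{MW}:=\cc H^n_{\zar}(\wt{\bb Z}(n)).$$
The second sheaf is considered only when $k$ is infinite perfect of characteristic not 2.

We now list the results that will be quoted. The first two hold over every field, and they are the only ones needed for parts (1)--(3) of Theorem~\ref{main}.

\begin{thm}[Voevodsky~{\cite[4.18, 4.24]{Voe}}]\label{semiloc}
If $\cc F$ is a homotopy invariant presheaf with transfers and $S=\D^\ell_k$, then $\cc F(S)\to\cc F_{\zar}(S)$ is
bijective and $\cc F(S)\to\cc F(k(S))$ is injective.
\end{thm}

This applies to the cohomology presheaves of $\bb Z(n)$ and $\bb Z/2(n)$. Thus
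   \begin{equation}\label{sections}
    H^i(\bb Z(n)(S))=\cc H^i_{\zar}(\bb Z(n))(S),
   \end{equation}
and similarly modulo 2. In top degree we get $H^n(\bb Z/2(n)(S))=(\cc K_n^M/2)(S)=\cc K_n^M(S)/2$.

\begin{thm}[Bloch~\cite{Bl}]\label{local}
For every field $K$ and integer $p$ there is an exact sequence
   $$H^p_{\zar}(K,\bb Z(2))\to H^p_{\zar}(K(t),\bb Z(2))\to\bigoplus_{x}H^{p-1}_{\zar}(K(x),\bb Z(1)),$$
where $x$ runs over the closed points of $\bb A^1_K$. The last term is zero for $p\ne2$.
\end{thm}

This is localization for the higher Chow groups of $\bb A^1_K$, combined with homotopy invariance and written in motivic notation by~\cite{V02}.
The last assertion holds because $\bb Z(1)\simeq\cc O^\times[-1]$ \cite[4.1]{MVW}. The motivic cohomology of a field does not
depend on the base field~\cite[3.9]{MVW}.

Suppose now that $k$ is infinite perfect of characteristic not 2. Write $I(F)$ for the fundamental ideal of the Witt ring of a field $F$,
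and $\cc I^m$ for the unramified sheaf of its $m$-th powers~\cite[\S2]{M05}. If $X$ is connected and smooth, or $X=\D^\ell_k$, then $\cc I^m(X)$
consists of the elements of $I^m(k(X))$ killed by the second residues
   $$\partial_x:I^m(k(X))\to I^{m-1}(k(x))$$
at all points $x$ of codimension one. For $u\in\cc O(X)^\times$, multiplication by $\langle1,u\rangle$ maps $\cc I^m(X)$ to
$\cc I^{m+1}(X)$ and is compatible with pull-backs.

\begin{thm}\label{quoted}
Let $k$ be infinite perfect of characteristic not $2$, and let $m\geq1$.
\begin{itemize}
\item[$(a)$] There are exact sequences of sheaves
   $$0\to\cc I^{m+1}\to\cc K_m^{MW}\to\cc K_m^M,\qquad0\to\cc I^{m+1}\to\cc I^m\to\cc K_m^M/2.$$
For units $a_1,\ldots,a_m$, the right-hand maps take $[a_1]\cdots[a_m]$ and $\bigotimes_i\langle1,-a_i\rangle$ respectively to the symbol $\{a_1,\ldots,a_m\}$.
\item[$(b)$] The group $\cc K_m^M(\D^\ell_k)$ is generated by symbols of units.
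\item[$(c)$] Multiplication by the class $\tau=-1\in\mu_2(k)=H^0_{\zar}(k,\bb Z/2(1))$ is an isomorphism
$\cc H^i_{\zar}(\bb Z/2(m-1))\to\cc H^i_{\zar}(\bb Z/2(m))$ for all $i\leq m-1$.
\item[$(d)$] If a field $F$ of characteristic not $2$ has transcendence degree at most $d$ over its prime field, then
$2:I^m(F)\to I^{m+1}(F)$ is bijective for $m\geq d+3$.
\end{itemize}
\end{thm}

In $(a)$, the first sequence is due to Morel~\cite{M04}, \cite[\S3.2]{M12}. His sheaf is identified with $\cc H^m_{\zar}(\wt{\bb Z}(m))$, compatibly with
the maps to $\cc K_m^M$, by Calm\`es--Fasel~\cite{CF}; see~\cite[3.5]{BF} for the change of topology. The second sequence is Milnor's conjecture on
quadratic forms~\cite{OVV,M05}. Statement $(b)$ is proved in~\cite{EVMS,KMS}. Statement $(c)$ is Milnor's conjecture on Galois cohomology in its
Beilinson--Lichtenbaum form~\cite[\S\S6--7]{V03}, which identifies both sheaves with the Zariski sheaf associated to $H^i_{et}(-,\bb Z/2)$. In $(d)$ one has
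$\cd_2F(\sqrt{-1})\leq d+2$ by~\cite[II.4]{Se}, so $I^m(F(\sqrt{-1}))=0$ by the Milnor conjectures and the Arason--Pfister theorem, and~\cite[35.27]{EKM} applies.

\section{Three homotopies}

For an order-preserving map $\epsilon:[\ell]\to[1]$ consider the linear function
   $$\lambda_\epsilon:=\sum_{i=0}^\ell\epsilon(i)\,t_i$$
on $\Delta^\ell_k$. Its value at each vertex is 0 or 1, and $\theta^*\lambda_\epsilon=\lambda_{\epsilon\theta}$ for every order-preserving
$\theta:[\ell']\to[\ell]$. For the constant maps $\epsilon=0,1$ we have $\lambda_0=0$ and $\lambda_1=1$.
A homotopy between maps $h_0,h_1:A_\bullet\to B_\bullet$ of simplicial Abelian groups is a family of homomorphisms $h_\epsilon:A_\ell\to B_\ell$
with $\theta^*h_\epsilon=h_{\epsilon\theta}\theta^*$; it makes $h_0$ and $h_1$ chain homotopic. Each of our three homotopies is obtained by substituting
$\lambda_\epsilon$ in a formula compatible with pull-backs, so it satisfies this identity.

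\begin{prop}[Suslin~\cite{Su}]\label{contr}
For any field $k$, $n\geq1$ and $j\geq0$, the complex $Cor(\D^\bullet_k\times\Delta^j_k,\gmpn)$ is contractible. Hence the total complexes of
$\bb Z(n)(\D^\bullet_k)$ and $\bb Z/2(n)(\D^\bullet_k)$ are acyclic.
\end{prop}

\begin{proof}
Identify $\Delta^j_k$ with $\bb A^j$. Pull-back along $(u,y)\mapsto(u,\lambda_\epsilon(u)y)$ is a homotopy between the identity and a map which factors through
the complex with $j=0$. So we may assume $j=0$.

Let $U\subset\Delta^\ell_k$ be an open set containing the vertices, with diagonal $\delta:U\to U\times U$, and let $Z\in Cor(U,\bb G_m^n)$. Put
   $$\phi_\epsilon:U\times\bb G_m^n\to\bb A^n,\qquad\phi_\epsilon(u,x)=\lambda_\epsilon(u)x+(1-\lambda_\epsilon(u))e,$$
and $h_\epsilon(Z):=\phi_\epsilon\circ(\id_U\otimes Z)\circ\delta\in Cor(U,\bb A^n)$. This is the push-forward of the cycle $Z$ along
$(u,x)\mapsto(u,\phi_\epsilon(u,x))$. It is additive in $Z$, and $\theta^*h_\epsilon=h_{\epsilon\theta}\theta^*$ by functoriality of composition and tensor product of correspondences.

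The points of the support of $Z$ which $\phi_\epsilon$ sends outside $\bb G_m^n$ form a closed set. Its image in $U$ is closed, because $Z$ is finite over $U$.
This image contains no vertex, because over a vertex $\phi_\epsilon(u,x)$ equals $x$ or $e$. After removing the image from $U$, we find that $h_\epsilon(Z)$ lies in the subgroup
$Cor(U,\bb G_m^n)$ of $Cor(U,\bb A^n)$. Thus $h$ is a homotopy on $Cor(\D^\bullet_k,\bb G_m^n)$, with $h_1=\id$ and with $h_0$ taking values in $Cor(\D^\bullet_k,e)$.
Composing $h$ with the inclusion of the summand $Cor(\D^\bullet_k,\gmpn)$ and the projection onto it, we get a contraction.

Contractible complexes stay contractible modulo 2, and a first quadrant double complex with exact rows has acyclic total complex. This gives the last assertion.
\end{proof}

For the rest of this section $k$ is infinite perfect of characteristic not 2.

\begin{lem}\label{layers}
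For $m\geq2$, the inclusion $\cc I^{m+1}(\D^\bullet_k)\subset\cc I^m(\D^\bullet_k)$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
By Theorem~\ref{quoted}$(a)$,$(b)$ the cokernel is $\cc K_m^M(\D^\bullet_k)/2$. Multiplication by a cocycle representing $\tau$ is a map of complexes of presheaves
$\bb Z/2(m-1)\to\bb Z/2(m)$ \cite[3.11]{MVW}. Let $C$ be its cone. Both weights are positive, so $\Tot C(\D^\bullet_k)$ is acyclic by Proposition~\ref{contr}.

The source of the map vanishes in degrees above $m-1$, and the target in degrees above $m$. Theorem~\ref{quoted}$(c)$ and~\eqref{sections} modulo 2 therefore show that
the only cohomology of $C(\D^\ell_k)$ is $\cc K_m^M(\D^\ell_k)/2$, in degree $m$. Hence $\Tot C(\D^\bullet_k)$ is quasi-isomorphic to a shift of
$\cc K_m^M(\D^\bullet_k)/2$, and the cokernel is acyclic.
\end{proof}

\begin{prop}\label{witt}
For $m\geq2$, the complex $\cc I^m(\D^\bullet_k)$ is acyclic.
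\end{prop}

\begin{proof}
Consider the infinite subfields $k_0\subset k$ which are algebraically closed in $k$ and have finite transcendence degree over the prime field.
They are perfect and form a directed family with union $k$. We have $\cc I^m(\D^\bullet_k)=\varinjlim\cc I^m(\D^\bullet_{k_0})$.
Indeed, $I^m$ commutes with directed unions of fields. Moreover, an element of $I^m(k_0(\Delta^\ell))$ has only finitely many non-zero residues,
and each of those that vanish over $k$ vanishes after enlarging $k_0$. So we may assume that $k$ has finite transcendence degree $d$ over its prime field.

Fix $q\geq0$. By Lemma~\ref{layers} it is enough to prove that $H_q(\cc I^m(\D^\bullet_k))=0$ for a single $m\geq2$. Take $m=d+q+5$ and consider the map
   \begin{equation}\label{two}
    2:\cc I^m(\D^\bullet_k)\to\cc I^{m+1}(\D^\bullet_k).
   \end{equation}
Let $S=\D^\ell_k$ with $\ell\leq q+1$, and let $\alpha\in\cc I^{m+1}(S)$. By Theorem~\ref{quoted}$(d)$, $\alpha=2\beta$ for a unique $\beta\in I^m(k(S))$.
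At a point $x\in S$ of codimension one we have $2\partial_x\beta=\partial_x\alpha=0$. By the same statement, 2 is injective on $I^{m-1}(k(x))$.
Hence $\partial_x\beta=0$ and $\beta\in\cc I^m(S)$. So~\eqref{two} is bijective in degrees $\leq q+1$, and it induces an isomorphism on $H_q$.

On the other hand, $2\lambda_\epsilon-1$ equals $\pm1$ at each vertex, so it is a unit on $\D^\ell_k$. The maps
   $$h_\epsilon:\cc I^m(\D^\ell_k)\to\cc I^{m+1}(\D^\ell_k),\qquad h_\epsilon(\beta)=\langle1,\,2\lambda_\epsilon-1\rangle\cdot\beta,$$
form a homotopy between $h_0=\langle1,-1\rangle=0$ and $h_1=\langle1,1\rangle=2$. Thus~\eqref{two} also induces zero on $H_q$, and $H_q(\cc I^m(\D^\bullet_k))=0$.
\end{proof}

\section{Semilocal Milnor $K$-theory}

\begin{dfn}[\cite{G}]
The {\it semilocal Milnor and Milnor--Witt $K$-groups\/} of $k$ are
   $$\wh K^M_{n,q}(k):=H_q(\cc K_n^M(\D^\bullet_k)),\qquad\wh K^{MW}_{n,q}(k):=H_q(\cc K_n^{MW}(\D^\bullet_k)).$$
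\end{dfn}

\begin{lem}\label{const}
For any field $k$ and $p\leq1$, the simplicial group $\cc H^p_{\zar}(\bb Z(2))(\D^\bullet_k)$ is constant, with value $H^p_{\zar}(k,\bb Z(2))$.
\end{lem}

\begin{proof}
Consider the maps
   $$H^p_{\zar}(k,\bb Z(2))\to\cc H^p_{\zar}(\bb Z(2))(\D^\ell_k)\to H^p_{\zar}(k(t_1,\ldots,t_\ell),\bb Z(2)).$$
The composite is onto by $\ell$ applications of Theorem~\ref{local}, and the second map is injective by Theorem~\ref{semiloc}. Hence the first map is onto.
It is also injective, being split by any vertex, and it commutes with the simplicial operators.
\end{proof}

Garkusha's theorem now follows quickly.

\begin{thm}[{\cite[Theorem~3.5]{G}}]\label{main}
Let $k$ be a field and $n\geq1$.

$(1)$ The groups $\wh K^M_{n,0}(k)$ and $\wh K^M_{n,1}(k)$ vanish.

$(2)$ The canonical truncation $\tau_{<n}\bb Z(n)$ gives rise to a strongly convergent spectral sequence
   $$E^2_{pq}=H_p(\cc H^{n-1-q}_{\zar}(\tau_{<n}\bb Z(n))(\D^\bullet_k))\Longrightarrow\wh K^M_{n,p+q+2}(k).$$

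$(3)$ One has $H^p_{\zar}(k,\bb Z(2))\cong\wh K^M_{2,3-p}(k)$ for every $p\leq1$.

$(4)$ When $k$ is infinite perfect of characteristic not $2$, the forgetful map $\cc K_n^{MW}(\D^\bullet_k)\to\cc K_n^M(\D^\bullet_k)$ is a quasi-isomorphism.
Thus $\wh K^{MW}_{n,q}(k)\cong\wh K^M_{n,q}(k)$ for every integer $q$.
\end{thm}

\begin{proof}
(1)--(2). Consider the double complex $B_{\ell,j}=Cor(\D^\ell_k\times\Delta^j_k,\gmpn)$. By~\eqref{sections} its homology in the $j$-direction is
$\cc H^{n-j}_{\zar}(\bb Z(n))(\D^\ell_k)$. Let $B'\subset B$ be obtained by replacing $B_{\ell,0}$ with the image of $B_{\ell,1}$.
Then $B/B'$ is the complex $\cc K_n^M(\D^\bullet_k)$, placed in the row $j=0$. Since $\Tot B$ is acyclic by Proposition~\ref{contr},
   $$\wh K^M_{n,r+1}(k)\cong H_r(\Tot B'),\qquad r\in\bb Z.$$
The homology of $B'$ in the $j$-direction is zero for $j=0$ and agrees with that of $B$ for $j\geq1$. In other words, it is
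$\cc H^{n-j}_{\zar}(\tau_{<n}\bb Z(n))(\D^\ell_k)$. The spectral sequence of the first quadrant double complex $B'$, reindexed by $q=j-1$, is therefore the one in (2).
It is concentrated in the range $p,q\geq0$, which gives both strong convergence and (1).

(3). Let $n=2$. By Lemma~\ref{const}, $E^2_{pq}=0$ for $p>0$ and $E^2_{0q}=H^{1-q}_{\zar}(k,\bb Z(2))$ for $q\geq0$. Hence
$\wh K^M_{2,q+2}(k)\cong H^{1-q}_{\zar}(k,\bb Z(2))$ for all $q\geq0$.

(4). By Theorem~\ref{quoted}$(a)$,$(b)$ the sequence of complexes
   $$0\to\cc I^{n+1}(\D^\bullet_k)\to\cc K_n^{MW}(\D^\bullet_k)\to\cc K_n^M(\D^\bullet_k)\to0$$
is exact. Since $n+1\geq2$, its first term is acyclic by Proposition~\ref{witt}.
\end{proof}

\section{Concluding remarks}

In characteristic not 2, the acyclicity of $\cc K_m^M(\D^\bullet_k)/2$ for $m\geq2$ is obtained in~\cite[Theorem~7.1]{G} as a consequence of part (4).
The order is reversed here: Lemma~\ref{layers} proves this acyclicity directly, and Proposition~\ref{witt} derives part (4) from it.

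The bound $m\geq2$ in Proposition~\ref{witt} is sharp. Theorem~\ref{main}(2) with $n=1$ shows that $\cc O^\times(\D^\bullet_k)$ is acyclic.
Squaring on this complex has the constant simplicial group $\{\pm1\}$ as its kernel, so the only homology of its cokernel is $\bb Z/2$ in degree 2.
This cokernel is $\cc I(\D^\bullet_k)/\cc I^2(\D^\bullet_k)$, and hence $H_2(\cc I(\D^\bullet_k))=\bb Z/2$.

\end{document}
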